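\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{re}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf On the low regularity and global well-posedness of two-dimensional strongly dispersive Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We study the two-dimensional $abcd$ Boussinesq systems with $b=d=0$. When the dispersion is of third order, we prove local well-posedness in $H^s(\R^2)$ for $s\ge0$, and for $s>-\frac34$ if the velocity is irrotational. The first range is optimal, and the second is optimal for a smooth flow, up to the endpoint. The previously known range was $s>\frac32$, for irrotational data. For the Kaup--Broer--Kupershmidt system we prove local well-posedness in the energy space $L^2\times H^1$. It follows that for $a<0$, $c\le0$ the solutions below an explicit ground state threshold are global. For radial solutions of the Kaup--Broer--Kupershmidt system we show that a static solution gives the exact threshold between bounded and unbounded solutions of lower energy.

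\section{Introduction}

This paper deals with the Cauchy problem for the system
\begin{equation}\label{B}
\left\{\begin{aligned}
&\partial_t\eta+\dv v+\dv(\eta v)+a\Delta\dv v=0,\\
&\partial_tv+\nabla\eta+\tfrac12\nabla|v|^2+c\nabla\Delta\eta=0,\qquad x\in\R^2.
\end{aligned}\right.
\end{equation}
The unknown $U=(\eta,v)$ consists of the elevation $\eta\in\R$ of a water surface and a horizontal velocity $v\in\R^2$. We write $U_0=U(0)$. These are the members $b=d=0$ of the $abcd$ family of long wave models derived by Bona, Chen and Saut \cite{BCS1,BCS2} and by Bona, Colin and Lannes \cite{BCL}. They contain no regularizing term of BBM type. The coefficients satisfy $a+c=\frac13-\mathrm{Bo}$, where $\mathrm{Bo}\geq0$ measures the surface tension. We treat two cases:
\begin{description}
\item[KdV type:] $a=c>0$ (the KdV--KdV system), or $a<0$ and $c<0$;
\item[KBK:] $a<0$ and $c=0$ (the good Kaup--Broer--Kupershmidt system).
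\end{description}

Let us first describe the linear behavior. The dispersive function is
\begin{equation}\label{omega}
\omega(\xi)=|\xi|(1-c|\xi|^2)h(\xi),\qquad h(\xi)=\Big(\frac{1-a|\xi|^2}{1-c|\xi|^2}\Big)^{1/2},
\end{equation}
with $h=1$ if $a=c$. For the systems of KdV type, $|\nabla\omega|\sim|\xi|^2$ at high frequency, so local smoothing recovers the derivative in the nonlinearity. However, the resonance function
\begin{equation}\label{res}
\Omega=\sigma_1\omega(\xi_1)+\sigma_2\omega(\xi_2)+\sigma_3\omega(\xi_3),\qquad \xi_1+\xi_2+\xi_3=0,\quad\sigma_j=\pm1,
\end{equation}
has a large zero set, and the argument used for the KdV equation does not apply. For the KBK system we only have $|\nabla\omega|\sim|\xi|$, which recovers half a derivative.

The system has two conservation laws that we shall use.
\begin{description}
\item[Vorticity.] $\curl v$ does not depend on time. Neither does the divergence free part $w=\mathcal Pv$, where $\mathcal P$ is the Leray projector.
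\item[Hamiltonian.]
\[
H(U)=\frac12\int\big(\eta^2+|v|^2-c|\nabla\eta|^2-a|\nabla v|^2+\eta|v|^2\big)\,dx .
\]
\end{description}
For $a<0$ the energy space is therefore $E=H^1\times H^1$ if $c<0$, and $E=L^2\times H^1$ if $c=0$.

The known local results lie well above $E$. Linares, Pilod and Saut \cite{LPS} proved that the systems of KdV type are locally well-posed for irrotational data in $H^s$, $s>\frac32$. In the other direction, Kwak and Maul\'en \cite{KM} showed that the KdV--KdV flow is not smooth for $s<-\frac32$. Saut, Wang and Xu \cite{SWX} solved the KBK system for irrotational data in $H^s\times H^{s+1}$, $s>1$. Existence on long finite time intervals is studied in \cite{SX,SWX}; see also the references in \cite{GKSS}. As far as we know, global well-posedness in the energy space has been open for all the two-dimensional systems (\ref{B}), even for small data. For the KBK system on the line there are global results, for which we refer to Angulo \cite{An} and to the survey of Klein and Saut \cite{KlS}. That survey raises the question of the stability of static solutions. Gaudry, Klein, Saut and Stoilov \cite{GKSS} recently studied the two-dimensional irrotational KBK system numerically, including its localized static solutions and the possibility of blow-up.

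For the systems of KdV type we work in the spaces of Bourgain \cite{Bo}. From now on the letter $b$ denotes their exponent.

\begin{definition}
For $s,b\in\R$ and $\sigma=\pm1$, let
\[
\|f\|_{X^{s,b}_\sigma}=\big\|\la\xi\ra^s\la\tau+\sigma\omega(\xi)\ra^b\hat f(\tau,\xi)\big\|_{L^2(\R^3)},\qquad X^{s,b}=X^{s,b}_{+}.
\]
\end{definition}

We put $H^\infty=\bigcap_kH^k$ and call a solution smooth if it is continuous in time with values in $H^\infty$. Our local results are the following.

\begin{theorem}\label{T1}
Assume that (\ref{B}) is of KdV type.

(i) Let $s\ge0$ and $R>0$. There is $T=T(s,R)>0$ such that every $U_0\in H^\infty$ with $\|U_0\|_{H^s}<R$ generates a unique smooth solution on $[-T,T]$. The map $U_0\mapsto U$ extends to a $C^\infty$ map from the ball of radius $R$ in $H^s$ to $C([-T,T];H^s)$.

(ii) On the subspace $\curl v_0=0$, the same holds for every $s>-\frac34$.

(iii) If $s<0$, the map in (i) is discontinuous at the origin in the topology of $H^s$. If $s<-\frac34$, the map in (ii) has no $C^2$ extension to a neighborhood of the origin.
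\end{theorem}

\begin{theorem}\label{T2}
Assume $a<0$, $c=0$. Let $w\in H^1$ be divergence free, with $\curl w$ in the Schwartz class $\mathcal S$ (for instance $w=0$), and let $E_w=\{U\in E:\mathcal Pv=w\}$. For every $U_0\in E_w$ there are $T=T(\|U_0\|_E,w)>0$ and a unique solution
\[
U\in C([-T,T];E_w),\qquad \eta,\nabla v\in L^4([-T,T]\times\R^2).
\]
The solution depends continuously on $U_0\in E_w$, and it is smooth if $U_0\in H^\infty$.
\end{theorem}

These theorems allow us to use the Hamiltonian. Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^3=0$ in $H^1(\R^2)$.

\begin{theorem}\label{T3}
Assume $a<0$, $c\le0$, and put $\mu=2|a|\,\|Q\|_2^2$. Let $U_0\in E$, with $\curl v_0\in\mathcal S$ if $c=0$. If
\begin{equation}\label{well}
H(U_0)<\mu/2,\qquad \|v_0\|_2^2<\mu,
\end{equation}
then the solution is global and $\sup_{t\in\R}\|U(t)\|_E<\infty$. It is smooth for all time if $U_0\in H^\infty$.
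\end{theorem}

We call $U$ radial if $\eta=\eta(r)$ and $v=V(r)x/r$, where $r=|x|$. Define
\begin{equation}\label{mur}
\mu_{\rm rad}=\inf\big\{4\|v\|_2^2\|\nabla v\|_2^2/\|v\|_4^4:\ v=V(r)x/r\in H^1,\ v\ne0\big\}.
\end{equation}

\begin{theorem}\label{T4}
Assume $a=-1$, $c=0$. The infimum (\ref{mur}) is attained at a field $G$ such that $U_G=(-\frac12|G|^2,G)$ is a static solution, $\|G\|_2^2=\mu_{\rm rad}$ and $H(U_G)=\mu_{\rm rad}/2$. Let $U_0\in E$ be radial with $H(U_0)<H(U_G)$. Then exactly one of the following occurs.

(i) $\|v_0\|_2<\|G\|_2$, and the solution is global and bounded in $E$.

(ii) $\|v_0\|_2>\|G\|_2$, and $\sup_{0\le t<T^*}\|U(t)\|_E=\infty$, where $T^*\le\infty$ is the maximal existence time.

The data $(-\frac12\lambda^2|G|^2,\lambda G)$ belong to case (i) for $0<\lambda<1$ and to case (ii) for $\lambda>1$. In particular, $U_G$ is unstable.
\end{theorem}

\begin{re}
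In the physical scaling, the nonlinear and dispersive terms of (\ref{B}) carry a small factor $\epsilon$. It is removed by passing to $\epsilon U(\sqrt\epsilon\,t,\sqrt\epsilon\,x)$. A fixed datum is then transformed into one with $\|U_0\|_E^2=O(\epsilon)$. Thus Theorem \ref{T3} applies to any fixed datum in its class once $\epsilon$ is small.
\end{re}

\begin{re}
We do not decide whether $T^*$ is finite in Theorem \ref{T4}(ii). The endpoint $s=-\frac34$, rough vorticities in the KBK case, and the system with $a=0$, $c<0$ are not covered either.
\end{re}

Theorem \ref{T1} rests on an alternative: in every interaction, either the resonance function or a Jacobian of the three group velocities is large. Splittings of this kind are used for the KP-I equations in \cite{CLM,IKT}. We exploit the Jacobian through the nonlinear Loomis--Whitney inequality \cite{BCW,BHT,KiS}, as was done for the Zakharov system in \cite{BHHT}. The vorticity does not disperse, and it forces a stationary wave that we subtract before iterating.

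For Theorem \ref{T2} we use the velocity potential as a gauge. This turns the KBK system into a Schr\"odinger equation with a quadratic nonlinearity free of derivatives, whose magnetic field is half the vorticity. The transformation is a two-dimensional version of the classical link between the Broer--Kaup system and the AKNS system, and it plays the role of Tao's gauge for the Benjamin--Ono equation \cite{Tao}. The global results use the potential well method \cite{PS,We} and a localized virial identity in the spirit of \cite{OT,Me}.

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $a$, $c$ and the exponents involved, and $A\sim B$ if also $B\lesssim A$. The norm of $L^p$ is $\|\cdot\|_p$. The numbers $N,M\in2^{\mathbb Z}$ and $L\ge1$ are dyadic unless stated otherwise, and $P_N$ is the Fourier projection to $N/2<|\xi|\le N$. By $N_0$ we denote a large constant, which may be increased finitely many times.

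Section 2 contains the linear estimates and the gauge transformation. The bilinear estimates are established in Section 3, and the four theorems are proved in Section 4.

\section{The Linear Estimates}

Until Proposition \ref{mag}, the system is of KdV type. Put $z=\eta-ih(D)|D|^{-1}\dv v$. Then
\[
U=(0,w)+\Lambda z,\qquad \Lambda z=\big(\operatorname{Re}z,\ \nabla|D|^{-1}h(D)^{-1}\operatorname{Im}z\big),
\]
and (\ref{B}) is equivalent to $\partial_tw=0$ together with
\begin{equation}\label{z}
\partial_tz+i\omega(D)z=B(U,U),\qquad B(U,U)=-\dv(\eta v)-\tfrac i2h(D)|D|\,|v|^2 .
\end{equation}
We regard $B$ as a symmetric bilinear map. Both $h$ and $1/h$ are bounded. Hence the components of $\Lambda z$ are bounded Fourier multipliers applied to $z$ and $\bar z$, and $B$ is a sum of bounded multipliers applied to terms $|D|(f_1f_2)$.

We have $\omega(\xi)=\kappa|\xi|^3+\varrho(|\xi|)$, where $\kappa\neq0$, $\varrho$ is smooth on $[0,\infty)$, $\varrho(0)=0$, and $|\varrho^{(k)}(r)|\lesssim_k r^{1-k}$ for $r\ge1$. In particular $\varrho$ is Lipschitz, $|\nabla^2\omega|\lesssim|\xi|+|\xi|^{-1}$, and
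\begin{equation}\label{gam}
\nabla\omega(\xi)=\gamma(|\xi|)\xi,\qquad\gamma(r)=3\kappa r+O(r^{-1}),\qquad\gamma'(r)=3\kappa+O(r^{-2}).
\end{equation}

Throughout, $b=\frac12+\delta$ and $\beta=\frac12-2\delta$, with $0<\delta<\frac1{16}$. Fix $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$.

\begin{prop}[\cite{GTV}]\label{lin}
For $s\in\R$ and $0<T\le1$, we have $X^{s,b}\subset C(\R;H^s)$ and
\[
\|\chi(t)e^{-it\omega(D)}z_0\|_{X^{s,b}}\lesssim\|z_0\|_{H^s},
\]
\[
\Big\|\chi(t/T)\int_0^te^{-i(t-t')\omega(D)}F(t')\,dt'\Big\|_{X^{s,b}}\lesssim T^\delta\|F\|_{X^{s,-\beta}}.
\]
\end{prop}

Let $D^\sigma_{N,L}=\{(\tau,\xi):N/2<|\xi|\le N,\ |\tau+\sigma\omega(\xi)|\le L\}$.

\begin{prop}\label{conv}
Let $F_j\in L^2$ be supported in $D^{\sigma_j}_{N_j,L_j}$, $j=1,2$, with $N_1\ge N_2$. Then
\begin{equation}\label{c1}
\|F_1*F_2\|_2\lesssim N_2\min(L_1,L_2)^{1/2}\|F_1\|_2\|F_2\|_2 .
\end{equation}
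If $N_1\ge N_0$, then also
\begin{equation}\label{c2}
\|F_1*F_2\|_2\lesssim N_2^{1/2}N_1^{-1}(L_1L_2)^{1/2}\|F_1\|_2\|F_2\|_2 .
\end{equation}
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\|F_1*F_2\|_2^2\lesssim\min(L_1,L_2)\sup_{\tau,\xi}|A_{\tau,\xi}|\,\|F_1\|_2^2\|F_2\|_2^2,
\]
where the supremum is over the support of $F_1*F_2$ and
\[
A_{\tau,\xi}=\{|\xi_2|\le N_2:\ |\tau+\sigma_1\omega(\xi-\xi_2)+\sigma_2\omega(\xi_2)|\le L_1+L_2\}.
\]
The bound $|A_{\tau,\xi}|\lesssim N_2^2$ gives (\ref{c1}).

Suppose $N_1\ge N_0$ and $N_2\le N_1/C_0$, with $C_0$ large. Then $|\xi|\sim N_1$. On the disc $|\xi_2|\le N_2$, the derivative of $\sigma_1\omega(\xi-\xi_2)+\sigma_2\omega(\xi_2)$ in the direction $\xi/|\xi|$ has a fixed sign and size $\sim N_1^2$. So $|A_{\tau,\xi}|\lesssim N_2N_1^{-2}\max(L_1,L_2)$, and (\ref{c2}) follows.

Suppose finally that $N_2>N_1/C_0$. As $N\to\infty$, the functions $N^{-3}\omega(N\xi)$ converge smoothly on compact subsets of $\R^2\setminus\{0\}$ to $\kappa|\xi|^3$, whose Hessian is nondegenerate. Stationary phase, the $TT^*$ argument and scaling give, for large $N$,
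\[
\|e^{\pm it\omega(D)}P_Nf\|_{L^4(\R^3)}\lesssim N^{-1/4}\|f\|_2 .
\]
Integrating over the modulation variable, we get $\|\mathcal F^{-1}F_j\|_4\lesssim N_j^{-1/4}L_j^{1/2}\|F_j\|_2$. H\"older's inequality now gives (\ref{c2}).
\end{proof}

The next estimates, at a fixed time frequency, will control the interaction with the vorticity.

\begin{prop}\label{shell}
Uniformly in $\tau\in\R$, $\sigma=\pm1$ and $N\ge N_0$, functions $f$ on $\R^2$ satisfy
\begin{align}
\|f\|_\infty&\lesssim\|\la\tau+\sigma\omega(D)\ra^bf\|_2,\label{s1}\\
\|P_Nf\|_4&\lesssim N^{-5/8}\|\la\tau+\sigma\omega(D)\ra^\beta f\|_2 .\label{s2}
\end{align}
\end{prop}

\begin{proof}
Since $|\partial_r\omega|\sim r^2$ for large $r$, we have $\int\la\tau+\sigma\omega(\xi)\ra^{-2b}d\xi\lesssim1$. This proves (\ref{s1}).

Let $\hat g$ be supported in an annulus of radius $\sim N$ and width $\varepsilon\lesssim N$. The Tomas--Stein theorem for the circle \cite{St} gives $\|g\|_6\lesssim N^{1/6}\varepsilon^{1/2}\|g\|_2$. Interpolating with $L^2$, we find $\|g\|_4\lesssim N^{1/8}\varepsilon^{3/8}\|g\|_2$. The set $\{|\xi|\sim N,\ |\tau+\sigma\omega|\le L\}$ lies in such an annulus with $\varepsilon\lesssim LN^{-2}$, so it contributes a factor $N^{-5/8}L^{3/8}$. As $\beta>\frac38$, we can sum in $L$.
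\end{proof}

For nonnegative functions on $\R^3$ we write
\[
I(F_1,F_2,F_3)=\int(F_1*F_2)(\tau,\xi)F_3(-\tau,-\xi)\,d\tau d\xi .
\]

\begin{prop}\label{LW}
Let $O_j\subset\R^2$ be open squares and $\phi_j\in C^2(\overline{O_j})$, $j=1,2,3$. Suppose that the determinant with rows $(1,\nabla\phi_j(\xi_j))$ has modulus at least $J_0>0$ for all $\xi_j\in O_j$. If $F_j$ is supported in $\{\xi\in O_j,\ |\tau-\phi_j(\xi)|\le L_j\}$, where $L_j>0$, then
\[
I(F_1,F_2,F_3)\le CJ_0^{-1/2}\prod_{j=1}^3L_j^{1/2}\|F_j\|_2
\]
with an absolute constant $C$.
\end{prop}

\begin{proof}
We use the following theorem of Kinoshita and Schippa \cite[Section 4]{KiS}. Let $S_1,S_2,S_3\subset\R^3$ be $C^{1,1}$ graphs over convex open sets, whose unit normals satisfy $|\det(n_1,n_2,n_3)|\ge A^{-1}$ at every triple of points. Then
\[
\|f*g\|_{L^2(S_3)}\le CA^{1/2}\|f\|_{L^2(S_1)}\|g\|_{L^2(S_2)},
\]
with $C$ independent of the size and of the $C^{1,1}$ norms of the surfaces.

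Our inequality is invariant under dilations of $\tau$, so we may assume $|\nabla\phi_j|\le1$. Surface measure on the graphs is then comparable to $d\xi$, and we can take $A\sim J_0^{-1}$. We apply the theorem to the graphs of $\phi_j+\lambda_j$, the third one reflected through the origin. Integration over $|\lambda_j|\le L_j$ and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

We turn to the KBK system. A dilation of $(t,x)$ reduces it to $a=-1$. Fix $w$ as in Theorem \ref{T2}, and note that $w\in H^\infty$. For functions on $[-T,T]\times\R^2$ set
\[
\|f\|_S=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^4_{t,x}} .
\]

\begin{prop}\label{mag}
If $T\le1$ and $g\in C([-T,T];L^2)$ solves $\partial_tg+i(\nabla-\frac i2w)^2g=F$, then
\[
\|g\|_S\lesssim_w\|g(0)\|_2+\|F\|_{L^1_tL^2_x}.
\]
\end{prop}

\begin{proof}
Yajima \cite{Ya} proved the following for a real smooth magnetic potential whose derivatives are bounded and whose curl has all its derivatives $O(\la x\ra^{-1-\varepsilon})$. The kernel of the Schr\"odinger group on $\R^2$ is $O(|t|^{-1})$ for small $t\neq0$. The potential $w/2$ satisfies these hypotheses, so the claim follows from the $TT^*$ argument and Duhamel's formula.
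\end{proof}

Let $U\in C([-T,T];E_w)$ be a solution. Choose a real function $\varphi_0\in H^2_{\rm loc}$ with $v_0=w+\nabla\varphi_0$, and define
\[
\varphi(t)=\varphi_0-\int_0^t\big(\eta+\tfrac12|v|^2\big)\,dt',\qquad\theta=\dv v,\qquad\psi=\eta+i\theta .
\]
Then $v=w+\nabla\varphi$ and $\theta=\Delta\varphi$. We introduce the operator
\[
\mathcal Lf=\partial_tf+v\cdot\nabla f+i\Delta f,
\]
where $v\cdot\nabla f$ means $\dv(vf)-\theta f$ when $f\in L^2$.

\begin{prop}\label{gauge}
We have
\begin{equation}\label{psi}
\mathcal L\psi=-\theta-\eta\theta-i|\nabla v|^2-iv\cdot\Delta w .
\end{equation}
Moreover, if $f\in C([-T,T];L^2)$ and $\mathcal Lf\in L^1_tL^2_x$, then $g=e^{-i\varphi/2}f$ satisfies
\begin{equation}\label{g}
\partial_tg+i(\nabla-\tfrac i2w)^2g=e^{-i\varphi/2}\big(\mathcal Lf+\tfrac i2\bar\psi f\big).
\end{equation}
\end{prop}

\begin{proof}
Since $\Delta v=\nabla\theta+\Delta w$, we have $\frac12\Delta|v|^2=v\cdot\nabla\theta+|\nabla v|^2+v\cdot\Delta w$. For $v\in H^1$ this holds by density. The first equation of (\ref{B}) and the divergence of the second read
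\[
(\partial_t+v\cdot\nabla)\eta=\Delta\theta-\theta-\eta\theta,\qquad(\partial_t+v\cdot\nabla)\theta=-\Delta\eta-|\nabla v|^2-v\cdot\Delta w .
\]
Together they give (\ref{psi}). Next,
\begin{align*}
e^{-i\varphi/2}\mathcal L(e^{i\varphi/2}g)={}&\partial_tg+i\Delta g+(v-\nabla\varphi)\cdot\nabla g\\
&+\big(\tfrac i2\partial_t\varphi+\tfrac i2v\cdot\nabla\varphi-\tfrac i4|\nabla\varphi|^2-\tfrac12\theta\big)g .
\end{align*}
The last bracket equals $-\frac i4|w|^2-\frac i2\bar\psi$, and $i(\nabla-\frac i2w)^2=i\Delta+w\cdot\nabla-\frac i4|w|^2$. This is (\ref{g}).

To justify the computation at the stated regularity, let $\vartheta$ be a test function. Since $\nabla\varphi\in C_tH^1$ and $\partial_t\varphi\in C_tL^2$, the function $e^{-i\varphi/2}\vartheta$ lies in $C_tH^2\cap C^1_tL^2$. All spatial terms of $\mathcal Lf$ lie in $C_tH^{-2}$. So we may test $\mathcal Lf$ against this function and let the derivatives fall on it.
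\end{proof}

\section{The Bilinear Estimates}

In this section the system is of KdV type.

\begin{theorem}\label{bil}
Let $-\frac34<s_0\le0$, and let $\delta>0$ be small enough, depending on $s_0$. For $s\ge s_0$ and all signs $\sigma_1,\sigma_2$,
\begin{equation}\label{b1}
\||D|(f_1f_2)\|_{X^{s,-\beta}}\lesssim\|f_1\|_{X^{s,b}_{\sigma_1}}\|f_2\|_{X^{s_0,b}_{\sigma_2}}+\|f_1\|_{X^{s_0,b}_{\sigma_1}}\|f_2\|_{X^{s,b}_{\sigma_2}} .
\end{equation}
If $s\ge0$ and $u=u(x)$ does not depend on time, then
\begin{equation}\label{b2}
\||D|(uf)\|_{X^{s,-\beta}}\lesssim\|u\|_{H^s}\|f\|_{X^{0,b}_\sigma}+\|u\|_2\|f\|_{X^{s,b}_\sigma}.
\end{equation}
\end{theorem}

We first show that nearly resonant interactions are transversal. Put $\mathbf g_j=\sigma_j\nabla\omega(\xi_j)$. The determinant with rows $(1,\mathbf g_j)$ is
\[
J(\xi_1,\xi_2,\xi_3)=(\mathbf g_2-\mathbf g_1)\times(\mathbf g_3-\mathbf g_1).
\]

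\begin{lemma}\label{geo}
There is $\varepsilon_0>0$ with the following property. Let $\xi_1+\xi_2+\xi_3=0$, and put $N=\max|\xi_j|$, $M=\min|\xi_j|$ (not necessarily dyadic). If $N\ge N_0$, $M>0$ and $|\Omega|\le\varepsilon_0N^2M$, then
\[
|J(\xi_1',\xi_2',\xi_3')|\gtrsim N^3M\qquad\text{whenever }|\xi_j'-\xi_j|\le\varepsilon_0M,\ j=1,2,3.
\]
\end{lemma}

\begin{proof}
Let $r_j=|\xi_j|$. We may assume $N=r_1\ge r_2\ge r_3=M$. Then $r_2\ge N/2$ and $r_1-r_2\le M$. If $\sigma_1=\sigma_2$, then $|\Omega|\ge|\kappa|N^3-CN$, contrary to the hypothesis. Thus $\sigma_2=-\sigma_1$. As $\varrho$ is Lipschitz,
\[
|\kappa|(r_1^3-r_2^3)\le|\kappa|M^3+CM+\varepsilon_0N^2M .
\]
We divide by $r_1^2+r_1r_2+r_2^2\ge\max(N^2,3M^2)$. For $\varepsilon_0$ small and $N_0$ large, this gives $r_1-r_2\le M/2$. By Heron's formula,
\[
4|\xi_1\times\xi_2|^2=(r_1+r_2+r_3)(r_1+r_2-r_3)(r_1-r_2+r_3)(r_2+r_3-r_1)\ge\tfrac12N^2M^2 .
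\]
Write $\gamma_j=\gamma(r_j)$. Since $\xi_1\times\xi_2=\xi_2\times\xi_3=\xi_3\times\xi_1$,
\[
J(\xi_1,\xi_2,\xi_3)=(\xi_1\times\xi_2)\big(-\gamma_1\gamma_2+\sigma_1\sigma_3\gamma_3(\gamma_1-\gamma_2)\big).
\]
By (\ref{gam}), $\gamma_1\gamma_2=9\kappa^2r_1r_2+O(1)$ and $|\gamma_3(\gamma_1-\gamma_2)|\le\frac92\kappa^2M^2+O(1)$. As $M^2\le r_1r_2$, we conclude that $|J(\xi_1,\xi_2,\xi_3)|\gtrsim N^3M$.

Finally, $\mathbf g_2=\sigma_1\nabla\omega(\xi_1+\xi_3)$, so $|\mathbf g_2-\mathbf g_1|\lesssim NM$. Also $|\mathbf g_3-\mathbf g_1|\lesssim N^2$. When the $\xi_j$ are replaced by the $\xi_j'$, the vectors $\mathbf g_1,\mathbf g_2$ move by $O(\varepsilon_0NM)$, and $\mathbf g_3$ moves by $O(\varepsilon_0(M^2+1))$. Hence $J$ changes by $O(\varepsilon_0N^3M)$, and it suffices to decrease $\varepsilon_0$.
\end{proof}

\begin{prop}\label{block}
Let $F_j\ge0$ be supported in $D^{\sigma_j}_{N_j,L_j}$, $j=1,2,3$. Put $N=\max N_j$ and $M=\min N_j$. If $N\ge N_0$, then
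\[
I(F_1,F_2,F_3)\lesssim K\prod_{j=1}^3L_j^{1/2}\|F_j\|_2,\qquad K=\min\big(N^{-3/2}M^{-1/2},\,N^{-1}M^{1/2}\big).
\]
\end{prop}

\begin{proof}
The second bound is (\ref{c2}), applied to the functions of highest and lowest frequency. For the first bound, we may assume by symmetry that $N_3=M$. Then $I=0$ unless $N_1\sim N_2\sim N$.

Tile the $\xi$ plane by squares of side $\varepsilon_0M/4$ and decompose each $F_j$ accordingly. Only $O(1)$ squares meet the support of $F_3$. Each square for $F_1$ interacts with $O(1)$ squares for $F_2$, and conversely. By the Cauchy--Schwarz inequality, it is enough to treat one triple of squares.

\medskip\noindent{\bf Case A:} some point of the domain of integration satisfies the hypothesis of Lemma \ref{geo}. Then $|J|\gtrsim N^3M$ on the product of the three squares. Proposition \ref{LW} with $\phi_j=-\sigma_j\omega$ gives the claim.

\medskip\noindent{\bf Case B:} $|\Omega|\gtrsim N^2M$ on the whole domain of integration. There we have $\Omega=\sum_j(\tau_j+\sigma_j\omega(\xi_j))$, so $I=0$ unless $L_{\max}=\max L_j\gtrsim N^2M$. We put the function with the largest $L_j$ in $L^2$. At least one of the other two has frequency $\sim N$, so (\ref{c2}) gives
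\[
I\lesssim N^{-1/2}L_{\max}^{-1/2}\prod_jL_j^{1/2}\|F_j\|_2\lesssim N^{-3/2}M^{-1/2}\prod_jL_j^{1/2}\|F_j\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{biestimateproofdummy}]
\renewcommand{\qedsymbol}{}
\end{proof}
\vspace{-2.5em}

\begin{proof}[Proof of (\ref{b1})]
All norms depend only on the moduli of the Fourier transforms, and $\la\xi_1+\xi_2\ra^{s-s_0}\lesssim\la\xi_1\ra^{s-s_0}+\la\xi_2\ra^{s-s_0}$. So we may take $s=s_0\in(-\frac34,0]$. By duality and dyadic decomposition, it suffices to bound
\begin{equation}\label{sum}
\sum_{N_j,L_j}N_3\la N_3\ra^s\la N_1\ra^{-s}\la N_2\ra^{-s}(L_1L_2)^{-b}L_3^{-\beta}\sup I(F_1,F_2,F_3).
\end{equation}
The supremum is over $F_j\ge0$ of norm one supported in $D^{\sigma_j}_{N_j,L_j}$, and the two largest $N_j$ are comparable. Applying (\ref{c1}) to a pair that contains the lowest frequency, we have
\begin{equation}\label{crude}
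I\lesssim M(L_1L_2)^{1/2}.
\end{equation}

\noindent{\bf Low-Low interaction:} $N<N_0$. By (\ref{crude}), this part of (\ref{sum}) is bounded by $C\sum_{M\le N<N_0}NM<\infty$.

\medskip
For $N\ge N_0$ we take the geometric mean of Proposition \ref{block} and (\ref{crude}), with weights $1-6\delta$ and $6\delta$. Since $M/K\le N^3$,
\[
I\lesssim N^{18\delta}K(L_1L_2)^{1/2}L_3^{1/2-3\delta}.
\]
The sums over $L_1,L_2,L_3$ now converge. It remains to sum
\[
N^{18\delta}N_3\la N_3\ra^s\la N_1\ra^{-s}\la N_2\ra^{-s}K .
\]

\noindent{\bf High-High interaction:} $N_3=M$ and $N_1\sim N_2\sim N$. The sum over $M$ is at most
\[
CN^{18\delta-2s-3/2}\sum_{M\le N}M^{1/2}\la M\ra^s\lesssim N^{18\delta}\big(N^{-2s-3/2}+N^{-s-1}\big)\log N .
\]
This is summable in $N$ for small $\delta$, because $s>-\frac34$.

\medskip\noindent{\bf High-Low interaction:} $N_3\sim N$ and $\min(N_1,N_2)=M$. The sum over $M$ is at most
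\[
CN^{18\delta}\Big(\sum_{M<N^{-1/2}}M^{1/2}+\sum_{N^{-1/2}\le M\le N}(NM)^{-1/2}\la M\ra^{3/4}\Big)\lesssim N^{18\delta-1/4}.
\]
This is summable as well.
\end{proof}

\begin{proof}[Proof of (\ref{b2})]
As before, we may take $s=0$. Multiplication by $u$ preserves the time frequency $\tau$. So it suffices to prove, uniformly in $\tau$, that functions on $\R^2$ with
\[
\|u\|_2=\|\la\tau+\sigma\omega(D)\ra^bf\|_2=\|\la\tau+\omega(D)\ra^\beta g\|_2=1
\]
satisfy $\big|\int uf\,|D|\bar g\,dx\big|\lesssim1$. The bounded frequencies of $g$ are handled by (\ref{s1}).

For large $N$, put $g_N=|D|P_Ng$. Then $\|g_N\|_4\lesssim N^{3/8}$ by (\ref{s2}). Split $f=f_>+f_<$ at the frequency $N/C_0$. By (\ref{s2}) again, $\|f_>\|_4\lesssim N^{-5/8}$, so
\[
\Big|\int uf_>\bar g_N\Big|\lesssim N^{-1/4}.
\]
Choose $c_1>0$ and $C_0$ so that $|\omega|\ge4c_1N^3$ on the support of $\hat g_N$ and $|\omega|\le c_1N^3$ on the support of $\hat f_<$.

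If $|\tau|\le2c_1N^3$, then $\|g_N\|_2\lesssim N^{1-3\beta}$, while $\|f_<\|_\infty\lesssim1$ by (\ref{s1}). If $|\tau|>2c_1N^3$, Bernstein's inequality gives $\|f_<\|_4\lesssim N^{1/2-3b}\le N^{-1}$. In both cases,
\[
\Big|\int uf_<\bar g_N\Big|\lesssim N^{1-3\beta}+N^{-5/8}.
\]
Since $\beta>\frac38$, the sum over $N$ converges. This completes the proof of Theorem \ref{bil}.
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf The stationary wave.} Let $s\ge0$ and $\|U_0\|_{H^s}<R$. Let $\Pi$ be the Fourier projection to $|\xi|>K_0$, where $K_0$ is large. We look for $\zeta=\zeta(x)$ such that
\begin{equation}\label{zeta}
\zeta=(i\omega(D))^{-1}\Pi B(W,W),\qquad W=(0,w)+\Lambda\zeta .
\end{equation}
The operator on the right applies multipliers of size $O(|\xi|^{-2})$ to products, and $\|\widehat{f_1f_2}\|_\infty\lesssim\|f_1\|_2\|f_2\|_2$. Therefore
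\[
\|\omega(D)^{-1}\Pi B(W,W')\|_2\lesssim K_0^{-1}\|W\|_2\|W'\|_2 .
\]
For $K_0=C(1+R)$, the contraction principle gives a solution $\zeta\in L^2$ which depends smoothly on $w$. The same bilinear operator maps $H^k\times H^k$ to $H^{k+1/2}$ for every real $k\ge0$. Iterating (\ref{zeta}), we see that $w\mapsto\zeta$ is smooth and bounded from our ball in $H^s$ to $H^s$, and that $\zeta\in H^\infty$ when $w\in H^\infty$. If $w=0$, we take $\zeta=0$ and $W=0$, and $s$ may then be negative.

\medskip\noindent{\bf The iteration.} By (\ref{z}) and (\ref{zeta}), the function $y=z-\zeta$ must solve
\begin{equation}\label{y}
\partial_ty+i\omega(D)y=(1-\Pi)B(W,W)+2B(W,\Lambda y)+B(\Lambda y,\Lambda y).
\end{equation}
The first term on the right is time independent and belongs to $H^\infty$. After multiplication by $\chi(t)$, it lies in $X^{s,-\beta}$. The other two terms are estimated by (\ref{b2}) and (\ref{b1}), with $s_0=\min(s,0)$.

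Let $\Gamma$ be the Duhamel map of (\ref{y}), truncated in time as in Proposition \ref{lin}. With all norms in $X^{s,b}$,
\begin{align*}
\|\Gamma y\|&\le C_R+C_RT^\delta(1+\|y\|)^2,\\
\|\Gamma y-\Gamma y'\|&\le C_RT^\delta(1+\|y\|+\|y'\|)\|y-y'\|.
\end{align*}
For $T=T(s,R)$ small, $\Gamma$ is a contraction on the ball of radius $2C_R$. Its fixed point depends smoothly on $(y(0),W)$, hence on $U_0$.

The estimates (\ref{b1}) and (\ref{b2}) are linear in the higher norm. So any higher Sobolev norm of $y$ is propagated over time steps that depend only on its order and on $R$. Thus $H^\infty$ data give smooth solutions on $[-T,T]$. For any smooth solution, $y$ is locally in $X^{s,b}$, and the contraction estimate on short intervals gives uniqueness. This proves (i) and (ii).

\medskip\noindent{\bf Optimality.} By (i) with $s=0$, the solution with datum $\varepsilon U_0$ satisfies
\[
z(t)=\varepsilon e^{-it\omega(D)}z_0+\varepsilon^2z_2(t)+O(\varepsilon^3)\quad\text{in }L^2,
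\]
uniformly for $U_0$ bounded in $L^2$. Here
\[
z_2(t)=\int_0^te^{-i(t-t')\omega(D)}B(U_1,U_1)(t')\,dt',\qquad U_1=(0,w)+\Lambda e^{-it\omega(D)}z_0 .
\]

Let $s<0$. Take $\eta_0=0$ and $v_0=w_n=n^{-1}\nabla^\perp(\rho(x)\sin nx_1)$, where $\rho\in C_0^\infty$ is real and nonzero. These data are bounded in $L^2$ and tend to zero in $H^s$. We have $z_0=0$, and $|w_n|^2\to\frac12\rho^2$ in $\mathcal S'$. For fixed $t>0$, the function $\hat z_2(t)$ therefore converges, as a distribution on $\R^2\setminus\{0\}$, to a nonzero multiple of
\[
h(\xi)|\xi|\,\widehat{\rho^2}(\xi)\int_0^te^{-it'\omega(\xi)}dt'\not\equiv0 .
\]
Pairing with a suitable test function and fixing $\varepsilon$ small, we see that $z(t)$ does not tend to zero in $H^s$ as $n\to\infty$.

Now let $s<-\frac34$ and $w=0$. Take $\hat z_0=N^{1-s}\mathbf 1_A$, where
\[
A=\{N\le|\xi|\le N+N^{-2},\ |\arg\xi|\le N^{-1}\}.
\]
Then $|A|\sim N^{-2}$ and $\|z_0\|_{H^s}\sim1$. At frequencies $|\xi|\le10$, only products of $z$ with $\bar z$ contribute to $z_2$. For these, $\xi=\xi_1-\xi_2$ with $\xi_1,\xi_2\in A$, so $\xi$ lies in a rectangle $O(N^{-1})\times O(1)$. The symbol of $B$ for this interaction is
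\[
-\frac{ic}{4a}\,h(\xi)|\xi|+O(N^{-1}),
\]
where the main term comes from $|v|^2$. The phase $\omega(\xi)-\omega(\xi_1)+\omega(\xi_2)$ is $O(1)$. Hence, for small $t>0$ independent of $N$,
\[
|\hat z_2(t,\xi)|\gtrsim tN^{2-2s}(\mathbf 1_A*\mathbf 1_{-A})(\xi),\qquad\tfrac12\le|\xi|\le10 .
\]
On this region the convolution has integral $\sim|A|^2$ and support of area $O(N^{-1})$. By the Cauchy--Schwarz inequality, $\|z_2(t)\|_{H^s}\gtrsim tN^{-2s-3/2}\to\infty$. So the second derivative of the solution map at the origin is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We take $a=-1$, and we allow constants to depend on $w$. Since $\nabla v=\nabla w+\nabla^2\Delta^{-1}\theta$, we have
\begin{equation}\label{CZ}
\|\nabla v\|_{W^{k,p}}\lesssim1+\|\psi\|_{W^{k,p}},\qquad p=2,4,\quad k\ge0 .
\end{equation}
For the difference of two elements of $E_w$, the same holds without the constant term. Put $\|U\|_Y=\|\psi\|_S+\|v\|_{L^\infty_tL^2_x}$. By Proposition \ref{gauge}, the function $q=e^{-i\varphi/2}\psi$ solves
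\begin{equation}\label{q}
\begin{gathered}
\partial_tq+i(\nabla-\tfrac i2w)^2q=e^{-i\varphi/2}\mathcal N,\\
\mathcal N=\tfrac i2|\psi|^2-\theta-\eta\theta-i|\nabla v|^2-iv\cdot\Delta w .
\end{gathered}
\end{equation}
We shall repeatedly use the inequalities
\begin{equation}\label{elem}
\|f_1f_2\|_{L^1_tL^2_x}\lesssim T^{1/2}\|f_1\|_S\|f_2\|_S,\qquad\|\Phi\|_\infty+\|\nabla\Phi\|_2\lesssim\|\Phi\|_2^{1/2}\|\Delta\Phi\|_2^{1/2}.
\end{equation}

\noindent{\bf Step 1: smooth solutions.} For an integer $k\ge3$, let $e_k=1+\|v\|_2^2+\|\psi\|_{H^k}^2$. We apply the usual commutator and Moser estimates to (\ref{psi}), and we use $\frac d{dt}\|v\|_2^2=\int(2\eta+|v|^2)\theta$. This gives
\[
\frac{de_k}{dt}\lesssim_k\big(1+\|\eta\|_\infty+\|\nabla v\|_\infty\big)e_k .
\]
The same bound holds uniformly when the data and the nonlinear terms of (\ref{B}) are truncated to $|\xi|\le n$. By compactness, data in $H^\infty\cap E_w$ generate local smooth solutions (for $w=0$, see \cite{SWX}). These continue as long as $\int(\|\eta\|_\infty+\|\nabla v\|_\infty)\,dt$ is finite.

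\medskip\noindent{\bf Step 2: a priori bounds.} Let $U$ be a smooth solution on $[-T,T]$, with $T\le1$. By (\ref{CZ}) and (\ref{elem}),
\[
\|\mathcal N\|_{L^1_tL^2_x}\lesssim T^{1/2}(1+\|U\|_Y)^2 .
\]
Also $v-v_0=\nabla(\varphi-\varphi_0)$, where $\|\varphi-\varphi_0\|_2\lesssim T(1+\|U\|_Y)^2$ and $\|\Delta(\varphi-\varphi_0)\|_2\lesssim\|U\|_Y$. Since $|q|=|\psi|$, Proposition \ref{mag} and (\ref{elem}) give
\[
\|U\|_Y\le C\|U_0\|_E+CT^{1/2}(1+\|U\|_Y)^2 .
\]
By continuity in $T$, we obtain $\|U\|_Y\le R:=2C(1+\|U_0\|_E)$ for $T\le T(R)$.

Differentiating (\ref{psi}), we find
\[
|\mathcal L\partial_j\psi|+|\psi\,\partial_j\psi|\lesssim(1+|\psi|+|\nabla v|)(|\nabla\psi|+|\nabla^2v|)+|v|+|\nabla v| .
\]
We apply (\ref{g}) to $f=\partial_j\psi$ and use Proposition \ref{mag} again:
\[
\|\nabla\psi\|_S\lesssim\|\nabla\psi(0)\|_2+T^{1/2}(1+R)(1+\|\nabla\psi\|_S).
\]
After decreasing $T(R)$, this bounds $\psi$ and $\nabla v$ in $L^4_tW^{1,4}_x\subset L^1_tL^\infty_x$. By Step 1, the smooth solution exists on the whole interval $[-T(R),T(R)]$.

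\medskip\noindent{\bf Step 3: differences.} Let $U,U'$ be two solutions in the class of the theorem, with $Y$ norms at most $R$. Put
\[
m=|e^{-i\varphi_0/2}-e^{-i\varphi_0'/2}|,\qquad\Phi=(\varphi-\varphi_0)-(\varphi'-\varphi_0'),\qquad\mathcal D=\|U-U'\|_Y .
\]
We have $\|\Phi\|_2\lesssim_RT\mathcal D$ and $\|\Delta\Phi\|_2\lesssim\mathcal D$. Hence $\|\Phi\|_\infty+\|\nabla\Phi\|_2\lesssim_RT^{1/2}\mathcal D$. Moreover,
\begin{gather*}
v-v'=v_0-v_0'+\nabla\Phi,\qquad|q(0)-q'(0)|\le|\psi(0)-\psi'(0)|+m|\psi(0)|,\\
|\psi-\psi'|\le|q-q'|+(m+|\Phi|)|\psi|,\\
|e^{-i\varphi/2}\mathcal N-e^{-i\varphi'/2}\mathcal N'|\le|\mathcal N-\mathcal N'|+(m+|\Phi|)|\mathcal N|,
\end{gather*}
and $\|\mathcal N-\mathcal N'\|_{L^1_tL^2_x}\lesssim_RT^{1/2}\mathcal D$. We apply Proposition \ref{mag} to $q-q'$. For $T\le T(R)$, the terms containing $T^{1/2}\mathcal D$ can be absorbed, and we get
\begin{equation}\label{diff}
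\|U-U'\|_Y\lesssim_R\|U_0-U_0'\|_E+\|m\psi\|_S+\|m\mathcal N\|_{L^1_tL^2_x}.
\end{equation}

\noindent{\bf Step 4: conclusion.} For equal data we can take $m=0$. Then (\ref{diff}), applied on successive short intervals, gives uniqueness.

Given $U_0\in E_w$, let $\rho_n$ be a radial mollifier. Put $\eta_0^n=\rho_n*\eta_0$, $\varphi_0^n=\rho_n*\varphi_0$ and $v_0^n=w+\nabla\varphi_0^n$. Since $\nabla\varphi_0\in H^1$, the difference $\varphi_0^n-\varphi_0$ tends to zero in $H^2\subset L^\infty$. By Step 2 and (\ref{diff}), the corresponding smooth solutions form a Cauchy sequence in $Y$ on a common interval. Their limit is the required solution.

Finally, let $U_0^n\to U_0$ in $E_w$, and normalize the potentials to have mean zero on the unit disc. They converge in $H^2_{\rm loc}$, so the functions $m_n$ are bounded by $2$ and tend to zero locally uniformly. The last two terms of (\ref{diff}), formed with the fixed solution $U$, tend to zero by dominated convergence and the compactness of $\psi([-T,T])$ in $L^2$. This proves continuous dependence.
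\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T1} with $s=1$, or Theorem \ref{T2}, gives a local solution in $E$. Its existence time depends only on $\|U_0\|_E$ and, when $c=0$, on the conserved field $w$. The Hamiltonian is conserved, by approximation with smooth solutions. Completing a square,
\[
2H=\|\eta+\tfrac12|v|^2\|_2^2+|c|\,\|\nabla\eta\|_2^2+\|v\|_2^2+|a|\,\|\nabla v\|_2^2-\tfrac14\|v\|_4^4 .
\]
Weinstein's sharp inequality \cite{We} states that $\|f\|_4^4\le2\|Q\|_2^{-2}\|f\|_2^2\|\nabla f\|_2^2$. Applied to $f=|v|$, it gives
\begin{equation}\label{GN}
\|v\|_4^4\le4\mu^{-1}|a|\,\|v\|_2^2\|\nabla v\|_2^2 .
\end{equation}
Put $k_0=\mu^{-1}\|v\|_2^2$ and $k_1=\mu^{-1}|a|\,\|\nabla v\|_2^2$. Then
\begin{equation}\label{trap}
\|\eta+\tfrac12|v|^2\|_2^2+|c|\,\|\nabla\eta\|_2^2+\mu-2H\le\mu(1-k_0)(1-k_1).
\end{equation}
Since $2H<\mu$, the product $(1-k_0)(1-k_1)$ is positive at all times. As $k_0(0)<1$, continuity gives $k_0<1$ and $k_1<1$ throughout the lifespan. Now (\ref{GN}) and (\ref{trap}) bound $\|U(t)\|_E$ uniformly, and the local theory can be iterated indefinitely.
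\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Radial fields satisfy
\begin{equation}\label{Strauss}
r|V(r)|^2\lesssim\|v\|_2\|\nabla v\|_2 ,
\end{equation}
so they embed compactly from $H^1$ into $L^4$. By dilation and multiplication by constants, a minimizing sequence for (\ref{mur}) can be normalized by $\|v\|_2^2=\|\nabla v\|_2^2=\mu_{\rm rad}$. It then has a subsequence converging to a minimizer $G$ with the same normalization, and $\|G\|_4^4=4\mu_{\rm rad}$. The Euler--Lagrange equation is
\[
\Delta G-G+\tfrac12|G|^2G=0 .
\]
Hence $U_G$ is a static solution, and
\[
H(-\tfrac12\lambda^2|G|^2,\lambda G)=\mu_{\rm rad}(\lambda^2-\tfrac12\lambda^4).
\]
This is smaller than $H(U_G)=\mu_{\rm rad}/2$ for every positive $\lambda\ne1$.

Radial data have $w=0$, and they generate radial solutions by uniqueness. For these, (\ref{GN}) and (\ref{trap}) hold with $\mu_{\rm rad}$ in place of $\mu$. Thus $\|v(t)\|_2^2$ never equals $\mu_{\rm rad}$, and (i) follows as in the previous proof.

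In case (ii) we have $\|v(t)\|_2^2>\mu_{\rm rad}$ throughout the lifespan, so
\begin{equation}\label{neg}
2H-\|v(t)\|_2^2\le-\nu,\qquad\nu=\mu_{\rm rad}-2H(U_0)>0 .
\end{equation}
Suppose that $\|U(t)\|_E$ is bounded on $[0,T^*)$. Then $T^*=\infty$. Choose a smooth, concave, nondecreasing function $\vartheta$ on $[0,\infty)$ with $\vartheta(r)=r$ for $r\le1$ and $\vartheta$ constant for $r\ge2$. For $R\ge1$ put
\[
Z(x)=R\,\vartheta(r/R)\frac xr,\qquad\mathcal V(t)=\int\eta\,Z\cdot v\,dx .
\]
For a smooth radial solution,
\[
\mathcal V'=\int(v+\eta v-\Delta v)\cdot\nabla(Z\cdot v)-\int\eta\,Z\cdot\nabla\big(\eta+\tfrac12|v|^2\big).
\]
The matrices $\nabla v$ and $\nabla Z$ are symmetric, and $|\nabla^2Z|\lesssim R^{-1}$. Integrating by parts, we obtain
\begin{align*}
\mathcal V'=\int\Big(&\tfrac12(\eta^2-|v|^2-|\nabla v|^2)\dv Z+(1+\eta)\,v\cdot(\nabla Z)v\\
&+2\operatorname{tr}\big(\nabla Z\,(\nabla v)^2\big)\Big)dx+O\big(R^{-1}\|v\|_2\|\nabla v\|_2\big).
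\end{align*}
The radial and tangential eigenvalues of $\nabla Z$ are $\alpha_1=\vartheta'(r/R)$ and $\alpha_2=R\vartheta(r/R)/r$. They satisfy $0\le\alpha_1\le\alpha_2\le1$, and both equal $1$ for $r\le R$. The eigenvalues of $\nabla v$ are $V_r$ and $V/r$. So the integrand is
\[
\frac{\alpha_1+\alpha_2}2\eta^2+\alpha_1\eta V^2+\frac{\alpha_1-\alpha_2}2V^2+\frac{3\alpha_1-\alpha_2}2V_r^2+\frac{3\alpha_2-\alpha_1}2\frac{V^2}{r^2},
\]
which is at most
\[
\eta^2+\eta|v|^2+|\nabla v|^2+\mathbf 1_{r>R}\big(|\eta|V^2+R^{-2}V^2\big).
\]
The integral of the first three terms is $2H-\|v\|_2^2$. Using (\ref{Strauss}) for the remaining ones, we arrive at
\[
\mathcal V'\le2H-\|v\|_2^2+CR^{-1/2}(1+\|U\|_E)^3 .
\]
By Theorem \ref{T2} and approximation with smooth radial data, the integrated form of this inequality holds for our solution. For $R$ large, (\ref{neg}) then gives $\mathcal V(t)\le\mathcal V(0)-\nu t/2$ for all $t\ge0$. But $|\mathcal V(t)|\lesssim R\|U(t)\|_E^2$ is bounded, a contradiction.
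\end{proof}

\end{document}
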